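\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathcal{Z}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\NN{\mathbf{N}}
\def\ann{\mathbf{a}}
\def\eps{\varepsilon}
\def\Tr{\mathrm{Tr}}
\def\Id{\mathrm{Id}}
\def\Real{\mathrm{Re}}
\def\Imag{\mathrm{Im}}

\begin{document}
\title{Mean field limit for Bosons with compact kernels\\ by an operator-valued Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liard and Pawilowski proved that Wigner measures are transported by the Hartree flow when the multi-particle interaction has compact kernels, with no compactness condition on the states. We give a short proof of their theorem. Below a number cutoff, the Heisenberg annihilation operator and the Hartree flow solve the same ordinary differential equation in a Banach space of operators. The result follows from the Cauchy--Lipschitz theorem and the Weyl relations, without Wick calculus, Dyson expansion or Liouville equation.
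\end{abstract}

\section{Introduction}

This note deals with the dynamics of a large number of weakly interacting bosons. In the mean field limit the linear many-body evolution is replaced by a nonlinear equation for one particle. We are concerned with the justification of this limit for general initial states.

The classical derivations use coherent states \cite{Hep,GiVe}, the BBGKY hierarchy \cite{Spo}, or Dyson expansions of Wick observables \cite{FGS,FKP}. Ammari and Nier introduced Wigner measures in infinite dimension \cite{AmNi1} and proved their propagation for bounded interactions, first by a Dyson expansion \cite{AmNi2} and then by comparing the Weyl and Wick calculi \cite{AmNi3}. Both results require that the states lose no mass in the limit, which is known as the (PI) condition. Liard and Pawilowski \cite{LiPa} removed this condition for compact interactions. Following \cite{AmNi4}, they extract a subsequence that converges at all times, derive a Liouville equation for the limit, solve it with the transportation theory of \cite{AGS}, and finally approximate general states by regular ones. The later works \cite{AmLi,Lia,Rou} strengthen the uniqueness theory for the Liouville equation and reach singular interactions, within the same scheme of compactness and uniqueness.

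Our purpose is to prove the theorem of \cite{LiPa}, under the same hypotheses, without any of these steps. We never study the evolved states. We show instead that an evolved field operator is approximated by a polynomial in the Weyl operators at time zero, and that the \emph{same} polynomial approximates the Hartree flow. For such polynomials the convergence follows at once from the hypothesis.

The main tool is the Heisenberg equation of the annihilation operator, whose comparison with the classical equation goes back to Hepp and Lieb \cite{HeLi} and Hepp \cite{Hep}. An operator-valued equation containing both the many-body and the Hartree dynamics was introduced by Golse and Paul \cite{GoPa} for quantum empirical measures. Invariant $C^*$-algebras of observables are familiar for mean field spin systems \cite{Bon,DuWe}. The number cutoff and the reduction of compact kernels to finite rank ones are used in \cite{AmNi1,AmNi3}. What we add is to treat the equation as a locally Lipschitz ODE, for all $\eps\geq0$ at once, and to deduce the theorem from the invariance of a closed subspace.

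\bigskip
\noindent
Let $\Z$ be a separable complex Hilbert space, with scalar product antilinear on the left. Let $\mathcal S_n$ be the orthogonal projection of $\Z^{\otimes n}$ onto the symmetric tensors $\bigvee^n\Z$, and let $\Gamma_s(\Z)=\bigoplus_{n\geq0}\bigvee^n\Z$. The Hamiltonian $H_\eps$ is the direct sum of the operators
\begin{equation}\label{eq.H}
H_\eps^{(n)}=\eps\sum_{i=1}^nA_i+\sum_{\ell=2}^{\min(r,n)}\eps^\ell\frac{n!}{(n-\ell)!}\,\mathcal S_n(\tilde Q_\ell\otimes\Id)\mathcal S_n
\qquad\text{on }\textstyle\bigvee^n\Z ,
\end{equation}
where $A_i$ is $A$ acting on the $i$-th factor. The first sum defines the free Hamiltonian $H^0_\eps$. The assumptions are the following.

\medskip
\noindent\textbf{(A1)} \emph{$A$ is a self-adjoint operator in $\Z$.}

\smallskip
\noindent\textbf{(A2)} \emph{Each $\tilde Q_\ell$, $2\leq\ell\leq r$, is a compact self-adjoint operator on $\bigvee^\ell\Z$.}

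\medskip
\noindent
Each $H^{(n)}_\eps$ is a bounded symmetric perturbation of its free part, so $H_\eps$ is self-adjoint. With $Q(z)=\sum_{\ell=2}^r\langle z^{\otimes\ell},\tilde Q_\ell z^{\otimes\ell}\rangle$, the Hartree equation is
\begin{equation}\label{eq.hartree}
i\partial_tz_t=Az_t+\partial_{\bar z}Q(z_t),
\end{equation}
and $\Phi(t,0)$ denotes the flow of its mild solutions. The $\eps$-dependent annihilation, field, Weyl and number operators $a(f)$, $\varphi(f)$, $W(f)=e^{i\varphi(f)}$ and $\NN$ are recalled in Appendix~\ref{se.app}. We take $\bar\eps\leq1$, which is no restriction.

\begin{dfn}
Let $(\varrho_\eps)_{\eps\in(0,\bar\eps)}$ be normal states on $\Gamma_s(\Z)$ with
\begin{equation}\label{eq.moment}
\sup_{\eps\in(0,\bar\eps)}\Tr[\varrho_\eps\NN^\delta]<\infty\qquad\text{for some }\delta>0 .
\end{equation}
A Borel probability measure $\mu$ on $\Z$ is a Wigner measure of this family if, along some sequence $\eps\to0$,
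\begin{equation}\label{eq.wigner}
\forall\xi\in\Z,\qquad\Tr[\varrho_\eps W(\xi)]\longrightarrow\int_\Z e^{i\sqrt2\,\Real\langle\xi,z\rangle}\,d\mu(z).
\end{equation}
\end{dfn}

By \cite[Theorem 6.2]{AmNi1}, every sequence $\eps\to0$ has a subsequence along which \eqref{eq.wigner} holds for some $\mu$. Hence $\mu$ is the unique Wigner measure if and only if \eqref{eq.wigner} holds along the whole family. This standard reading of the word ``unique'' is all that we take from the theory of Wigner measures.

\begin{thm}[{\cite[Theorem 1.2]{LiPa}}]\label{thm.main}
Assume {\bf(A1)}--{\bf(A2)}. Let $(\varrho_\eps)_{\eps\in(0,\bar\eps)}$ be normal states which satisfy \eqref{eq.moment} and have a unique Wigner measure $\mu_0$. Then, for each $t\in\R$, the unique Wigner measure of $(e^{-i\frac t\eps H_\eps}\varrho_\eps e^{i\frac t\eps H_\eps})_{\eps\in(0,\bar\eps)}$ is $\Phi(t,0)_*\mu_0$.
\end{thm}

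The proof has three steps.
\begin{enumerate}
\item The Hartree equation makes sense for a vector whose entries are bounded operators. Since the kernels are compact, entries that start in a $C^*$-algebra stay in it (Lemma~\ref{lm.ode}).
\item The quantum and classical dynamics, cut off at $\NN\leq R$, form a single solution of this equation (Proposition~\ref{pr.heis}). So the evolved field lies in the $C^*$-algebra generated by the cut-off Weyl operators (Proposition~\ref{pr.alg}).
\item We exponentiate, remove the cutoff (Proposition~\ref{pr.exp}) and take the trace.
\end{enumerate}

\section{Quantum and mean-field dynamics}

\subsection{The nonlinear (Hartree) equation with operator entries}

Let $\K$ be any Hilbert space, and let $\X=\mathcal L(\K,\Z\otimes\K)$ with the operator norm. The \emph{entries} of $X\in\X$ are the operators
$$
X(f)=(\langle f|\otimes\Id)X\in\mathcal L(\K),\qquad f\in\Z .
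$$
Define $X^{[\ell]}:\K\to\Z^{\otimes\ell}\otimes\K$ by $X^{[1]}=X$ and $X^{[\ell+1]}=(\Id_{\Z^{\otimes\ell}}\otimes X)X^{[\ell]}$. For $q\in\mathcal L(\Z^{\otimes\ell})$ with $\ell\geq2$, set
\begin{equation}\label{eq.F}
F_q(X)=(\Id_\Z\otimes X^{[\ell-1]})^*\,(q\otimes\Id_\K)\,X^{[\ell]}\in\X .
\end{equation}
Extend $\tilde Q_\ell$ by zero to $\Z^{\otimes\ell}$, put $q_\ell(t)=(e^{itA})^{\otimes\ell}\tilde Q_\ell(e^{-itA})^{\otimes\ell}$, and consider the equation
\begin{equation}\label{eq.ode}
\partial_tX_t=v(t,X_t),\qquad v(t,X)=-i\sum_{\ell=2}^r\ell\,F_{q_\ell(t)}(X).
\end{equation}

\begin{lm}\label{lm.ode}
(i) The map $v:\R\times\X\to\X$ is continuous. On bounded subsets of $\X$ it is bounded and Lipschitz, uniformly in $t$.

\noindent(ii) Let $\mathfrak C\subset\mathcal L(\K)$ be a norm-closed $*$-algebra and let $X\in C^1(\R,\X)$ solve \eqref{eq.ode}. If all the entries of $X_0$ belong to $\mathfrak C$, then so do all the entries of $X_t$, for every $t\in\R$.
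\end{lm}

\begin{proof}
(i) The operator $F_q(X)$ is a product of $q\otimes\Id$ and $2\ell-1$ factors of the form $\Id\otimes X$ or $\Id\otimes X^*$. For $\|X\|,\|Y\|\leq M$ this gives
\begin{equation}\label{eq.lip}
\begin{aligned}
\|F_q(X)\|&\leq\|q\|M^{2\ell-1},\\
\|F_q(X)-F_q(Y)\|&\leq(2\ell-1)\|q\|M^{2\ell-2}\|X-Y\|.
\end{aligned}
\end{equation}
Moreover $F_q$ is linear in $q$ and $\|q_\ell(t)\|=\|\tilde Q_\ell\|$. Finally $t\mapsto q_\ell(t)$ is norm continuous: this is clear for a kernel of finite rank, and it passes to norm limits.

(ii) The elements of $\X$ with all entries in $\mathfrak C$ form a closed subspace $\mathcal Y$. For $q=|g_1\otimes\dots\otimes g_\ell\rangle\langle h_1\otimes\dots\otimes h_\ell|$ the entries of $F_q(X)$ are
$$
F_q(X)(f)=\langle f,g_1\rangle\,X(g_2)^*\cdots X(g_\ell)^*\,X(h_\ell)\cdots X(h_1),
$$
so that $F_q(\mathcal Y)\subset\mathcal Y$. Every compact $q$ is a norm limit of finite sums of such operators. By \eqref{eq.lip} and {\bf(A2)}, $v(t,\cdot)$ therefore maps $\mathcal Y$ into $\mathcal Y$. Local existence in $\mathcal Y$ and uniqueness in $\X$, both given by the Cauchy--Lipschitz theorem, show that $\{t:X_t\in\mathcal Y\}$ is open. This set is also closed, and it contains $0$.
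\end{proof}

For $\K=\C$ we have $\X=\Z$ and $v(t,z)=-ie^{itA}[\partial_{\bar z}Q](e^{-itA}z)$, so \eqref{eq.ode} is \eqref{eq.hartree} in the interaction picture. Since $\langle z,F_q(z)\rangle=\langle z^{\otimes\ell},qz^{\otimes\ell}\rangle$ is real for self-adjoint $q$, the norm is conserved. The solution $\tilde z_t$ with $\tilde z_0=z$ is thus global and continuous in $z$, and $\Phi(t,0)z=e^{-itA}\tilde z_t$.

\subsection{The Heisenberg equation}

We include the classical system in the quantum family as the value $\eps=0$. For $\eps>0$ let $\mathcal H_\eps=\Gamma_s(\Z)$ and
$$
a_t(f)=e^{i\frac t\eps H_\eps}a(f)e^{-i\frac t\eps H_\eps},\qquad
\varphi_t(f)=e^{i\frac t\eps H_\eps}\varphi(f)e^{-i\frac t\eps H_\eps}.
$$
For $\eps=0$ let $\mathcal H_0=L^2(\Z,\mu_0)$, let $\varrho_0$ be the projection onto the constant function $1$, and define the multiplication operators
$$
a_t(f)=\langle f,\Phi(t,0)z\rangle,\qquad\varphi_t(f)=\sqrt2\,\Real\langle f,\Phi(t,0)z\rangle,\qquad\NN=|z|^2 ,
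$$
with $a=a_0$, $\varphi=\varphi_0$ and $W(f)=e^{i\varphi(f)}$. From now on each of these symbols stands for a family indexed by $\eps\in[0,\bar\eps)$. A uniformly bounded family $T$ is identified with its direct sum. Thus $\|T\|=\sup_\eps\|T\|_\eps$, where $\|T\|_\eps$ is the norm of the component of index $\eps$.

Fix $R>1$ and set
$$
P=1_{[0,R]}(\NN),\qquad\K_\eps=P\mathcal H_\eps,\qquad\K=\bigoplus_{\eps\in[0,\bar\eps)}\K_\eps .
$$
The operators $a_t(f)$ map each $\K_\eps$ into itself.

\begin{prop}\label{pr.heis}
Equation \eqref{eq.ode} has a solution $X\in C^1(\R,\X)$ whose entries are $X_t(f)=a_t(e^{-itA}f)_{|\K}$.
\end{prop}

\begin{proof}
We construct $X_t$ on each $\K_\eps$. For $\eps=0$ take $(X_t\psi)(z)=\psi(z)\tilde z_t$. It has the required entries, its norm is at most $\sqrt R$, and $v(t,X_t)$ is the multiplication by $v(t,\tilde z_t)=\partial_t\tilde z_t$.

Let $\eps>0$. Since $\bigvee^n\Z\subset\Z\otimes\bigvee^{n-1}\Z$, the formula $\ann\psi=\sqrt{\eps n}\,\psi$ for $\psi\in\bigvee^n\Z$ defines an operator $\ann:\K_\eps\to\Z\otimes\K_\eps$. Its entries are the $a(f)$, and $\|\ann\|\leq\sqrt R$. Given $q=\mathcal S_\ell q\mathcal S_\ell$, let $q_{i_1\dots i_\ell}$ denote $q$ acting on the factors $i_1,\dots,i_\ell$. Define $V_q=\eps^\ell\sum q_{i_1\dots i_\ell}$ on $\bigvee^n\Z$, the sum being over all $\ell$-tuples of distinct indices. The interaction in \eqref{eq.H} is $\sum_\ell V_{\tilde Q_\ell}$. We claim that
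\begin{equation}\label{eq.comm}
\ann V_q-(\Id\otimes V_q)\ann=\eps\,\ell\,F_q(\ann).
\end{equation}
Apply both sides to $\psi\in\bigvee^n\Z$. They vanish if $n<\ell$. If $n\geq\ell$, only the tuples containing the index $1$ survive on the left, which by symmetry equals
$$
\sqrt{\eps n}\;\eps^\ell\,\ell\sum_{i_2,\dots,i_\ell}q_{1i_2\dots i_\ell}\psi
=\sqrt{\eps n}\;\eps^\ell\,\ell\,\frac{(n-1)!}{(n-\ell)!}\,(\Id\otimes\mathcal S_{n-1})\,q_{12\dots\ell}\,\psi .
$$
On $\bigvee^m\Z$ the operator $\ann^{[k]}$ is $(\eps^km!/(m-k)!)^{1/2}$ times the inclusion into $\Z^{\otimes k}\otimes\bigvee^{m-k}\Z$, and the adjoint of this inclusion is $\mathcal S_m$. Taking $(k,m)=(\ell,n)$ and $(\ell-1,n-1)$ in \eqref{eq.F}, we find the same expression for the right side. This proves \eqref{eq.comm}.

The interaction is bounded on $\K_\eps$, so the unitaries $U_t=e^{i\frac t\eps H^0_\eps}e^{-i\frac t\eps H_\eps}$ satisfy $i\eps\partial_tU_t=\sum_\ell V_{q_\ell(t)}U_t$ there. Put $X_t=(\Id\otimes U_t^*)\,\ann\,U_t$. Then $\|X_t\|\leq\sqrt R$, and $X_t$ has the required entries by \eqref{eq.free}. By \eqref{eq.comm},
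$$
\partial_tX_t=(\Id\otimes U_t^*)\,v(t,\ann)\,U_t=v(t,X_t),
$$
where the last equality holds because the inner unitaries cancel in \eqref{eq.F}.

The field $v$ acts componentwise on direct sums. Hence the direct sum of these solutions satisfies $\|X_t\|\leq\sqrt R$ and, in the weak sense, $X_t=X_0+\int_0^tv(s,X_s)\,ds$. By Lemma~\ref{lm.ode}(i) it is Lipschitz in $t$. The integrand is then norm continuous, and $X\in C^1(\R,\X)$.
\end{proof}

\section{Propagation of Wigner measures}

\subsection{The main approximation argument}

To a finite sequence $f_1,\dots,f_m$ in $\Z$, independent of $\eps$, we associate a \emph{word} and its cut-off version,
$$
w=W(f_1)\cdots W(f_m),\qquad w^P=PW(f_1)P\cdots PW(f_m)P .
$$
Let $\mathfrak C$ be the closed linear span of all the $w^P$ in $\mathcal L(\K)$. It is a $*$-algebra, since $W(f)^*=W(-f)$.

\begin{prop}\label{pr.alg}
For all $t\in\R$ and $\xi\in\Z$, the operator $P\varphi_t(\xi)P$ belongs to $\mathfrak C$.
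\end{prop}

\begin{proof}
By the spectral theorem and \eqref{eq.number},
$$
\Big\|\Big(\frac{W(sf)-W(0)}{is}-\varphi(f)\Big)P\Big\|\leq\frac{|s|}2\,\|\varphi(f)^2P\|\leq|s|\,|f|^2(R+2).
$$
Letting $s\to0$ gives $P\varphi(f)P\in\mathfrak C$. Therefore the solution of Proposition~\ref{pr.heis} satisfies $X_0(f)=\frac1{\sqrt2}P(\varphi(f)+i\varphi(if))P\in\mathfrak C$. By Lemma~\ref{lm.ode}(ii), $X_t(f)\in\mathfrak C$ for all $t$ and $f$. It remains to note that $P\varphi_t(\xi)P=\frac1{\sqrt2}(X_t(f)+X_t(f)^*)$ for $f=e^{itA}\xi$.
\end{proof}

\subsection{Removal of the cutoff}

The polynomials given by Proposition~\ref{pr.alg} may be large in the region $\NN>R$. We exponentiate them, which makes them unitary, by means of the following form of Duhamel's formula.

\begin{lm}\label{lm.duhamel}
Let $B$ and $S$ be self-adjoint, and let $\chi$ be bounded with range in $D(S)$. If $\|(S\chi-\chi B)\psi\|\leq c\|\psi\|$ for all $\psi\in D(B)$, then $\|e^{iS}\chi-\chi e^{iB}\|\leq c$.
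\end{lm}

\begin{proof}
For $\psi\in D(B)$ and $\psi'\in D(S)$, the derivative of $u\mapsto\langle e^{iuS}\psi',\chi e^{iuB}\psi\rangle$ is $-i\langle e^{iuS}\psi',(S\chi-\chi B)e^{iuB}\psi\rangle$. Integrating over $[0,1]$ gives $\|e^{-iS}\chi e^{iB}-\chi\|\leq c$.
\end{proof}

Let $\chi=\theta(\NN)$ with $\theta(x)=\min\{1,(R-x)_+\}$, so that $P\chi=\chi P=\chi$. We write $O(\eps)$ for a family $T$ such that $\|T\|_\eps\leq C\eps$ for all $\eps\in[0,\bar\eps)$, \emph{including} $\eps=0$.

\begin{prop}\label{pr.exp}
For all $t\in\R$, $\xi\in\Z$ and $\eta>0$, there are a constant $C$ and a self-adjoint finite linear combination of words $S$, with coefficients independent of $\eps$, such that
$$
\forall\eps\in[0,\bar\eps),\qquad\|e^{iS}\chi-\chi e^{i\varphi_t(\xi)}\|_\eps\leq\eta+C\eps .
$$
\end{prop}

\begin{proof}
We have $[a(f),\chi]=a(f)\big(\theta(\NN)-\theta(\NN-\eps)\big)$. The last factor is bounded by $\eps$ and vanishes for $\NN>R+1$, so the commutator is $O(\eps)$ by \eqref{eq.number}. Adding the adjoint commutator yields $[\varphi(f),\chi]=O(\eps)$. Since $H_\eps$ commutes with $\NN$, and by Lemma~\ref{lm.duhamel} with $B=S=\varphi(f)$, we obtain
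\begin{equation}\label{eq.local}
[\varphi_t(\xi),\chi]=O(\eps),\qquad[W(f),\chi]=O(\eps).
\end{equation}
(For $\eps=0$ all these operators commute.) In $w^P\chi$, move $\chi$ to the left through the Weyl operators, so that it absorbs each $P$, and then move it back. By \eqref{eq.local}, this gives
\begin{equation}\label{eq.word}
w^P\chi=w\chi+O(\eps)\qquad\text{for every word }w .
\end{equation}

Write $B=\varphi_t(\xi)$. By Proposition~\ref{pr.alg} there is a finite sum $T=\sum_jc_jw_j^P$ with $\|T-PBP\|\leq\eta$. Put $S=\sum_jc_jw_j$. Since $PBP$ is self-adjoint and $(w^P)^*=(w^*)^P$, we may replace $T$ and $S$ by $\frac12(T+T^*)$ and $\frac12(S+S^*)$, and so assume that $S$ is self-adjoint. By \eqref{eq.word} and \eqref{eq.local},
$$
S\chi=T\chi+O(\eps),\qquad PBP\chi=PB\chi=\chi B+O(\eps).
$$
Hence $\|S\chi-\chi B\|_\eps\leq\eta+C\eps$, and Lemma~\ref{lm.duhamel} ends the proof.
\end{proof}

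\subsection{Convergence toward the mean field dynamics}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
In our notation, the hypothesis says that $\eps\mapsto\Tr[\varrho_\eps W(f)]$ is continuous at $\eps=0$ for every $f$. We must prove the same for $\eps\mapsto\Tr[\varrho_\eps e^{i\varphi_t(\xi)}]$, with $t$ and $\xi$ fixed.

Let $\eta>0$. By \eqref{eq.moment} and Markov's inequality, and because $\mu_0$ is a probability measure, we can choose $R>1$ such that
$$
\forall\eps\in[0,\bar\eps),\qquad\Tr[\varrho_\eps(1-\chi)^2]\leq\Tr[\varrho_\eps1_{(R-1,\infty)}(\NN)]\leq\eta^2 .
$$
Take $S$ as in Proposition~\ref{pr.exp} and write
$$
e^{iS}-e^{i\varphi_t(\xi)}=\big(e^{iS}\chi-\chi e^{i\varphi_t(\xi)}\big)+e^{iS}(1-\chi)-(1-\chi)e^{i\varphi_t(\xi)} .
$$
The Cauchy--Schwarz inequality, applied to the last two terms, gives
\begin{equation}\label{eq.final}
\forall\eps\in[0,\bar\eps),\qquad\big|\Tr[\varrho_\eps e^{iS}]-\Tr[\varrho_\eps e^{i\varphi_t(\xi)}]\big|\leq3\eta+C\eps .
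\end{equation}

By the Weyl relation \eqref{eq.weyl}, every word has the form $e^{i\eps c}W(f)$ with $c\in\R$ and $f\in\Z$ independent of $\eps$. So $\eps\mapsto\Tr[\varrho_\eps S^k]$ is continuous at $0$ for every $k$. As $\|S\|<\infty$, the exponential series converges uniformly in $\eps$, and $\eps\mapsto\Tr[\varrho_\eps e^{iS}]$ is continuous at $0$ too. Using \eqref{eq.final} for $\eps>0$ and for $\eps=0$, we conclude that
$$
\limsup_{\eps\to0}\Big|\Tr\big[e^{-i\frac t\eps H_\eps}\varrho_\eps e^{i\frac t\eps H_\eps}W(\xi)\big]-\int_\Z e^{i\sqrt2\,\Real\langle\xi,\Phi(t,0)z\rangle}\,d\mu_0(z)\Big|\leq6\eta .
$$
Since $\eta$ is arbitrary, the limit is zero. The evolved states satisfy \eqref{eq.moment}, and a Borel probability measure on $\Z$ is determined by its characteristic function. Their unique Wigner measure is therefore $\Phi(t,0)_*\mu_0$.
\end{proof}

\section{Examples}

This section is not needed for the proof. It shows that the compactness used in Lemma~\ref{lm.ode} cannot be dropped.

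As in \cite{AmNi2,LiPa}, let $\Z$ be infinite dimensional and let $f_\eps$ be unit vectors converging weakly to $f_0$, with $0<|f_0|<1$. The normalized coherent vectors $E_\eps$, defined by $a(\xi)E_\eps=\langle\xi,f_\eps\rangle E_\eps$, satisfy $\|(\NN-1)E_\eps\|^2=\eps$ and have the Wigner measure $\delta_{f_0}$. They lose mass in the limit. Under {\bf(A1)}--{\bf(A2)} their Wigner measure at time $t$ is nevertheless $\delta_{\Phi(t,0)f_0}$.

Now take $A=0$, $r=2$ and the non-compact kernel $\tilde Q_2=\Id$. Then
$$
H_\eps=\NN(\NN-\eps),\qquad a_t(\xi)=e^{-2it\NN}a(\xi),\qquad\Phi(t,0)z=e^{-2it|z|^2}z .
$$
With $c=\langle\xi,e^{-2it}f_0\rangle$ we get $(a_t(\xi)-c)E_\eps\to0$. The commutation relations then give $(a_t(\xi)^*-\bar c)E_\eps\to0$, and so $\langle E_\eps,e^{i\varphi_t(\xi)}E_\eps\rangle\to e^{i\sqrt2\,\Real\,c}$. The Wigner measure at time $t$ is thus $\delta_{e^{-2it}f_0}$, which differs from $\delta_{\Phi(t,0)f_0}$ for small $t\neq0$.

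\appendix
\section{Second quantization}\label{se.app}

We collect the textbook facts used above; see \cite[Section 5.2.1]{BrRo} for $\eps=1$. For $\psi\in\bigvee^n\Z$,
$$
\NN\psi=\eps n\,\psi,\qquad a(f)\psi=\sqrt{\eps n}\,(\langle f|\otimes\Id)\psi,\qquad a^*(f)\psi=\sqrt{\eps(n+1)}\,\mathcal S_{n+1}(f\otimes\psi),
$$
and $[a(f),a^*(g)]=\eps\langle f,g\rangle$. The field $\varphi(f)=\frac1{\sqrt2}(a(f)+a^*(f))$ is essentially self-adjoint on the vectors with finitely many particles, and we use the same symbol for its closure. With $P=1_{[0,R]}(\NN)$, the definitions give
\begin{equation}\label{eq.number}
\begin{gathered}
\|a(f)P\|_\eps\leq|f|\sqrt R,\qquad\|a^*(f)P\|_\eps\leq|f|\sqrt{R+\eps},\\
\|\varphi(f)^2P\|_\eps\leq2|f|^2(R+2\eps).
\end{gathered}
\end{equation}
The Weyl operators satisfy
\begin{equation}\label{eq.weyl}
W(f)W(g)=e^{-\frac{i\eps}2\Imag\langle f,g\rangle}\,W(f+g).
\end{equation}
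Both \eqref{eq.number} and \eqref{eq.weyl} also hold for the multiplication operators that correspond to $\eps=0$. Finally $e^{-i\frac t\eps H^0_\eps}$ acts on $\bigvee^n\Z$ as $(e^{-itA})^{\otimes n}$, whence
\begin{equation}\label{eq.free}
e^{-i\frac t\eps H^0_\eps}\,a(f)\,e^{i\frac t\eps H^0_\eps}=a(e^{-itA}f).
\end{equation}

\end{document}
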